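\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\oo}{{\mathfrak o}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
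\newcommand{\END}{{{\mathcal E}nd}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Kodaira dimension of moduli spaces of framed sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D20; 14J60; 14E05}
\keywords{Framed sheaves, moduli spaces, varieties of general type, jumping lines, instantons}

\begin{abstract}
We prove that on every smooth projective surface the moduli spaces of rank 2 sheaves with a general framing along a general, sufficiently ample curve are of general type for all large values of the second Chern class. The ampleness required of the curve does not depend on the second Chern class. The proof rests on a bound, uniform in the second Chern class, for the singularities of the divisors of jumping sheaves on the plane. The result is carried over to an arbitrary surface by concentrating the charge at one point. For sheaves with trivial determinant on the plane we give an explicit bound on the degree of the curve.
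\end{abstract}

\maketitle

\section{Introduction}

Moduli spaces of framed sheaves play in higher rank the role that Hilbert schemes of points play in rank one. Bruzzo and Markushevich \cite{BM} showed that they exist, as fine quasi-projective moduli schemes, on any smooth projective surface $X$, as soon as the framing curve $D$ is smooth, irreducible, big and nef and the framing bundle is semistable. An existence theorem in higher dimension is given in \cite{AKL}. The geometry of these spaces, however, is understood mainly in a few cases where they have an ADHM description, such as the plane framed along a line \cite{Do,Nak} and the Hirzebruch surfaces \cite{BBR}. For general pairs $(X,D)$ they are known to carry Poisson structures or 2-forms under suitable hypotheses \cite{Bot,Sala}, but to our knowledge their birational type has not been determined.

In this paper we determine it in rank 2, for a general framing along a sufficiently ample curve. Let $H$ be an ample divisor and $\Q$ a line bundle on an arbitrary smooth projective surface $X$. We show that there are integers $d_0$ and $n_0$ with the following property (Theorem \ref{main}). \emph{If $d\ge d_0$, $n\ge n_0$, the curve $D\in|dH|$ is general, and $F$ is a general rank 2 bundle on $D$ with determinant $\Q_{|D}$, then every component of the moduli space of $(D,F)$-framed sheaves with determinant $\Q$ and $c_2=n$ is of general type.} The essential point is that $d_0$ does not depend on $n$. Thus one very general pair $(D,F)$ gives a sequence of moduli spaces of unbounded dimension, all of general type. This holds even for $X=\PP^2$, where the Hilbert schemes of points and the ADHM spaces are rational. There one may take $d_0=2500$ when $\Q$ is trivial (Corollary \ref{plane}).

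The closest earlier result is the theorem of J.~Li \cite{Li} on unframed rank 2 sheaves. It says that their moduli spaces are of general type for large $c_2$ when $X$ is minimal of general type, under a hypothesis on the canonical system and a parity condition. There the positivity comes from $K_X$. Here nothing is assumed about $X$, and the positivity has another source. A framed moduli space is a fibre of the rational map that restricts sheaves to $D$, and its canonical class receives a positive contribution from the divisors that resolve this map. One has to bound this contribution from below, uniformly in $c_2$. The difficulty is that deformations of a sheaf on a curve of large degree need not extend to the surface.

We get around this on the plane by using lines of one pencil at a time. Restriction to fibres of a ruling is unobstructed for a sheaf that is trivial on the general fibre; this kind of observation goes back to Hirschowitz and Laszlo \cite{HiL} and to Walter \cite{Wal}. We prove a quantitative form of it and apply it twice, to fixed pencils and to an auxiliary pencil adapted to a given valuation. The outcome is an arrangement of lines whose jumping divisors, taken with a fixed coefficient, form a log canonical boundary for all values of $c_2$ (Theorem \ref{lc}). In Section \ref{sec:hol} we deduce that certain subvarieties of the moduli spaces of sheaves on the plane are of general type. In Section \ref{sec:main} we degenerate an arbitrary surface to the union of its blow-up and a plane, and put all but a bounded part of the charge on the plane. This is an algebraic form of the bubbling of instantons, cf.~\cite{MTT}. Takayama's semicontinuity theorem for plurigenera \cite{Tak} then gives the result. The last section treats the example of the plane and records what is left open, namely higher rank, special framings, and the optimal value of $d_0$.

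We work over $\C$. A variety is of general type if a smooth projective model of it is; points are counted as such, and irreducible components carry their reduced structure. Stability and semistability of sheaves on surfaces are meant in the sense of Gieseker, unless we write $\mu$-stability. A subscript $0$ on $\END$, $\Hom$ or $\Ext$ denotes the traceless part. ``Very general'' means outside a countable union of proper closed subsets.

\section{Framed sheaves}\label{sec:framed}

We fix a smooth projective surface $X$, an ample divisor $H$ and a line bundle $\Q$.

\begin{defin}
Let $D\in|dH|$ be a smooth curve of genus $g\ge2$, and $F$ a stable rank 2 bundle on $D$ with $\det F\simeq\Q_{|D}$. A $(D,F)$-framed sheaf is a torsion-free sheaf $\E$ on $X$ with an isomorphism $\E_{|D}\simeq F$. We denote by $\M(D,F,n)$ the moduli space of such sheaves with $\det\E\simeq\Q$ and $c_2(\E)=n$.
\end{defin}

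This space is quasi-projective by \cite[Corollary 3.2]{BM}. Let $M_X(n)$ be the moduli space of $H$-semistable rank 2 sheaves with determinant $\Q$ and $c_2=n$. Let $\cN$ be the irreducible variety of pairs $(D,F)$ as in the definition. Let $\cW\subset|dH|\times M_X(n)$ be the open set of pairs $(D,\E)$ such that $D$ is smooth and $\E_{|D}$ is a stable bundle. Restriction gives a morphism
\begin{equation}\label{rho}
\rho\colon\cW\to\cN .
\end{equation}
A framed sheaf is $\mu$-stable, because $F$ is stable. Its framing is unique up to a scalar, and scalars are automorphisms of the sheaf; the same holds locally in families. So $\M(D,F,n)$ is the fibre of $\rho$ over $(D,F)$.

We shall use the following known results.

\begin{thm}[\cite{GL,OG}, see {\cite[Chapter 9]{HL}}]\label{irr}
For $n\gg0$ the space $M_X(n)$ is irreducible of dimension $4n-\Q^2-3\chi(\cO_X)$. Its general point is a $\mu$-stable bundle $\E$ with $H^2(X,\END_0\E)=0$.
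\end{thm}

For a variety $Y$, let $P_m(Y)$ be the $m$-th plurigenus of a smooth projective model.

\begin{thm}\label{pluri}
\begin{enumerate}
\item {\rm(Siu \cite{Siu})} Plurigenera are constant in a smooth projective family over a connected base.
\item {\rm(Takayama \cite{Tak})} Let $\cY\to B$ be a projective surjective morphism with connected fibres from a normal variety to a smooth curve. Let $Y_0$ be an irreducible component of some fibre, and $Y$ a general fibre. Then $P_m(Y_0)\le P_m(Y)$ for every $m\geq1$.
\end{enumerate}
\end{thm}

For a divisorial valuation $v=\ord_E$ over a normal variety $Y$ with $K_Y$ Cartier, we write $A_Y(v)$ for the log discrepancy, i.e., one plus the discrepancy of $E$. A pair $(Y,\Delta)$ is \emph{log canonical} if $v(\Delta)\le A_Y(v)$ for all $v$, see \cite{KM}. We also use this term when $\Delta$ is not effective.

Finally we recall some facts about the plane. For $n\ge3$, let $M=M(n)$ be the moduli space of semistable rank 2 sheaves on $\PP^2$ with $c_1=0$ and $c_2=n$. It is a normal projective variety of dimension $4n-3$, whose general point is a $\mu$-stable bundle. It is the GIT quotient of a smooth variety $R$, open in a Quot scheme, by a projective linear group $G$. The universal sheaf on $\PP^2\times R$ has surjective Kodaira--Spencer maps, and all its members satisfy
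$$\Ext^2(\E,\E)=\Ext^2(\E,\E(-1))=0 .$$
Over the smooth open set $M^s$ of stable sheaves, $R\to M$ is a principal bundle. The strictly semistable sheaves are the extensions of two ideal sheaves of colength $n/2$. They have codimension $n-1\geq2$ in $R$ and $2n-3\geq 2$ in $M$.

For a line $\ell$, the determinant of the cohomology of $\E_{|\ell}(-1)$ defines a Cartier divisor $\Theta_\ell$ on $M$. It is supported on the sheaves that are not trivial on $\ell$. Its pull-back to $R$ will have the same name.

\begin{thm}\label{known}
The divisors $\Theta_\ell$ are linearly equivalent to each other and have no common point. Their class $\Theta$ is big, and $K_M\sim-6\,\Theta$.
\end{thm}

The absence of a common point is the Grauert--M\"ulich theorem. For bigness see \cite{LP} or \cite[Chapter 8]{HL}; the canonical class was computed by Dr\'ezet \cite{Dre}.

\section{Jumping lines}\label{sec:jump}

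We begin with sheaves on one line. Put $U=H^0(\PP^1,\cO(1))^*$. For $k\ge1$ take vector spaces $V$, $W$ of dimensions $2k$, $2k+2$, and set $S_k=\Hom(V\otimes U,W)$. A point $\alpha\in S_k$ defines a complex on $\PP^1$, placed in degrees $-1$ and $0$:
$$\F_\alpha=\bigl[V\otimes\cO(-k-1)\to W\otimes\cO(-k)\bigr].$$
Every sheaf $\F$ of rank 2 and degree 0 with $H^1(\F(k-1))=0$ has a canonical resolution of this form, with $V=H^0(\F(k-1))$ and $W=H^0(\F(k))$. The resolution gives
\begin{equation}\label{ext}
\Ext^1(\F_\alpha,\F_\alpha)=\coker\bigl(\End V\oplus\End W\to S_k\bigr),
\end{equation}
where the map is the infinitesimal action of $GL(V)\times GL(W)$ at $\alpha$. Both facts hold in flat families. In particular the trivial bundle corresponds to a dense orbit.

The cohomology of $\F_\alpha(-1)$ is computed by the square matrix
$$V\otimes H^1(\cO(-k-2))\to W\otimes H^1(\cO(-k-1)).$$
We denote its determinant by $\theta_k(\alpha)$. It is a semi-invariant of weight $(\det W)^k(\det V)^{-k-1}$.

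\begin{lemma}\label{kron}
The pair $(S_k,\operatorname{div}\theta_k)$ is log canonical.
\end{lemma}

\begin{proof}
The polynomial $\theta_1$ is the determinant of a generic $4\times4$ matrix, and generic determinants define log canonical pairs. For $k\ge2$ we argue by induction, using a castling transformation \cite{SK}.

Let $Z$ be the variety of pairs $(V',g)$, where $V'\subset V\otimes U$ has dimension $2k-2$ and $g\colon(V\otimes U)/V'\to W$ is a linear map. It is a vector bundle over the Grassmannian $\operatorname{Gr}$ of the subspaces $V'$, and $Z\to S_k$ is proper and birational. In a standard chart of $\operatorname{Gr}$, with matrix coordinate $y$, this morphism is $(y,g)\mapsto g\cdot(1\ \,y)$. Its Jacobian is $(\det g)^{2k-2}$, and
$$\theta_k\bigl(g\cdot(1\ \,y)\bigr)=(\det g)^k\,\theta_k(1\ \,y).$$
The functions $\theta_k(1\ \,y)$ define a divisor $\Delta'$ on $\operatorname{Gr}$. The crepant pull-back of $\operatorname{div}\theta_k$ to $Z$ is therefore $(2-k)\operatorname{div}(\det g)+\Delta'$. As $k\ge2$, it is enough to prove that $(\operatorname{Gr},\Delta')$ is log canonical.

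When $W=(V\otimes U)/V'$, the complex $\F_\alpha$ is quasi-isomorphic to
$$\bigl[V\otimes\cO(-k-1)\oplus V'\otimes\cO(-k)\to V\otimes U\otimes\cO(-k)\bigr].$$
By the Euler sequence this is quasi-isomorphic to $[V'\otimes\cO(-k)\to V\otimes\cO(-k+1)]$. These quasi-isomorphisms hold over $\operatorname{Gr}$. Identifying $U$ with $U^*$, we view the frame bundle of $V'$ as an open subset of $S_{k-1}$. On it, $\Delta'$ pulls back to $\operatorname{div}\theta_{k-1}$, and the induction hypothesis applies.
\end{proof}

\begin{lemma}\label{four}
Let $\oo\supset\C$ be a discrete valuation ring with valuation $v$. Let $\F=\F_\alpha$, with $\alpha\in S_k(\oo)$, be an $\oo$-flat sheaf on $\PP^1_\oo$ whose generic fibre is trivial. Then
$$\length\Ext^1(\F,\F)\le4\,v(\theta_k(\alpha)).$$
\end{lemma}

\begin{proof}
Since $\cO(-1)$ has no cohomology, $R\Hom(\F_\alpha,\F_\alpha(-1))$ is represented over $S_k$ by an equivariant square matrix
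$$\Hom(W,V)\otimes H^1(\cO(-2))\to\Hom(V,W)\otimes H^0(\cO).$$
Its determinant is a semi-invariant of weight $(\det W)^{4k}(\det V)^{-4k-4}$, and it does not vanish on the dense orbit. So it is a nonzero multiple of $\theta_k^4$, and $\Ext^1(\F,\F(-1))$ has length $4\,v(\theta_k(\alpha))$.

Choose $y\in\PP^1(\C)$ such that $\F$ is locally free along $y\times\Spec\oo$. Then $\Ext^1(\F,\F_{|y})=0$, so $\Ext^1(\F,\F(-1))$ surjects onto $\Ext^1(\F,\F)$.
\end{proof}

We can now compare the jumping divisors of lines in a pencil.

\begin{prop}\label{pencil}
Let $\ell_1,\dots,\ell_N$ be distinct lines through a point $p\in\PP^2$, and let $\ell_0$ be any line through $p$. For every divisorial valuation $v$ over $R$ one has
$$\sum_{j=1}^Nv(\Theta_{\ell_j})\le A_R(v)+4N\,v(\Theta_{\ell_0}).$$
\end{prop}

\begin{proof}
The members of the universal family are torsion-free, so its restriction to any line is flat over $R$. Let $\oo$ be the valuation ring of $v$, let $\E$ be the pull-back of the universal sheaf to $\PP^2_\oo$, and put $\F_j=\E_{|\ell_j}$. We first bound the length of the module
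$$Q=\coker\Bigl(\Ext^1(\E,\E)\to\bigoplus_{j=1}^N\Ext^1(\F_j,\F_j)\Bigr).$$

Let $\beta\colon\FF_1\to\PP^2$ be the blow-up of $p$, and let $f_j$ be the fibre of the ruling that corresponds to $\ell_j$. For a sheaf $\G$ on $\FF_1$ set
$$\Phi^i(\G)=\Ext^i\bigl(\E,\E\otimes^LR\beta_*\G\bigr).$$
Then $\Phi^i(\cO)=\Ext^i(\E,\E)$, and $\Phi^i(\cO_{f_j})=\Ext^i(\F_j,\F_j)$ by adjunction. Moreover $\Phi^2(\cO)=0$, since this group vanishes on the closed fibre. Hence for every divisor $T$ which is a sum of $N$ fibres,
$$\coker\bigl(\Phi^1(\cO)\to\Phi^1(\cO_T)\bigr)\simeq\Phi^2(\cO(-T)).$$
The right side does not depend on $T$. For $T=f_1+\dots+f_N$ the left side is $Q$. For $T=Nf_0$ the sheaf $\cO_T$ is an iterated extension of $N$ copies of $\cO_{f_0}$. By Lemma \ref{four} we get
\begin{equation}\label{Q}
\length Q\le N\cdot\length\Ext^1(\F_0,\F_0)\le4N\,v(\Theta_{\ell_0}).
\end{equation}

Now take $k\gg0$. Let $\tilde R\to R$ be the bundle of bases of the spaces $V$, $W$ attached to the restrictions of the universal sheaf to $\ell_1,\dots,\ell_N$. There is a morphism $h\colon\tilde R\to(S_k)^N$, and the function $\theta_k$ on the $j$-th factor pulls back to an equation of $\Theta_{\ell_j}$. Taking the inverse image of the divisor that defines $v$, we extend $v$ to $\tilde R$ with the same log discrepancy. By \eqref{ext} and the surjectivity of the Kodaira--Spencer map, the cokernel of $dh$ over the new valuation ring is obtained from $Q$ by an unramified extension of scalars. In particular $h$ is dominant. Choose \'etale coordinates $x_i$ on $\tilde R$ at a point of the centre of $v$. Then some maximal minor $J$ of the Jacobian matrix of $h$ satisfies $v(J)=\length Q$.

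Let $\eta$ be the standard volume form of $(S_k)^N$ divided by the product $\vartheta$ of the $N$ functions $\theta_k$. A product of log canonical pairs is log canonical. So by Lemma \ref{kron} the form $\eta$ has logarithmic poles on a log resolution, and $h^*\eta$ has at most a logarithmic pole along the divisor that defines $v$. The same is true of its exterior product with the differentials of the coordinates that do not occur in $J$. This product is $\pm(J/h^*\vartheta)\bigwedge_idx_i$. Therefore
$$v(J)-\sum_{j=1}^Nv(\Theta_{\ell_j})+A_R(v)-1\ge-1,$$
and we conclude by \eqref{Q}.
\end{proof}

The error term in Proposition \ref{pencil} is large when the centre of $v$ consists of sheaves for which all lines through $p$ jump. We control it by using many pencils.

\begin{defin}\label{Gamma}
Choose distinct points $p_1,\dots,p_{100}\in\PP^2$. Through each $p_i$ choose $25$ distinct lines $\ell_{ij}$ that contain none of the other points. We denote by $\Gamma$ the union of these $2500$ lines, and we set
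$$\Delta=\frac1{200}\sum_{i,j}\Theta_{\ell_{ij}} .$$
\end{defin}

\begin{thm}\label{lc}
For every $n\ge3$ the variety $M$ has canonical singularities, and the pair $(M,\Delta)$ is log canonical.
\end{thm}

\begin{proof}
Let $v$ be a divisorial valuation over $R$. By Theorem \ref{known}, a general line $\ell_0$ has $v(\Theta_{\ell_0})=0$. Let $q$ be a general point of $\ell_0$. The lines $\lambda_i$ joining $q$ to $p_i$ are distinct. Proposition \ref{pencil}, applied to the pencil through $q$, gives
$$\sum_{i=1}^{100}v(\Theta_{\lambda_i})\le A_R(v).$$
Applied to the pencil through $p_i$, with $\lambda_i$ in the role of $\ell_0$, it gives
$$\sum_{j=1}^{25}v(\Theta_{\ell_{ij}})\le A_R(v)+100\,v(\Theta_{\lambda_i}).$$
Summing over $i$ we obtain $\sum_{i,j}v(\Theta_{\ell_{ij}})\le200\,A_R(v)$. Thus $(R,\Delta)$ is log canonical.

To descend to $M$, let $w$ be a divisorial valuation over $M$. We claim that there are a divisorial valuation $v$ over $R$ and a number $c>0$ such that
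\begin{equation}\label{descent}
A_M(w)=c\,A_R(v),\qquad w(\Theta_\ell)=c\,v(\Theta_\ell)\quad\text{for all }\ell .
\end{equation}
By semistable reduction for GIT quotients \cite[Lemma 5.3]{Mum}, the map from the spectrum of the valuation ring of $w$ to $M$ lifts to $R$ after a finite extension. So we have a smooth variety $S$, a prime divisor $E\subset S$, and a morphism $\iota\colon S\to R$, such that $S\to M$ is dominant and generically finite and $\ord_E$ restricts to $ew$ for some $e\ge1$. The morphism
$$G\times S\to R,\qquad(g,s)\mapsto g\cdot\iota(s),$$
is dominant and generically finite. The valuation $\ord_{G\times E}$ restricts to $e'v$ for a divisorial valuation $v$ over $R$ and some $e'\ge1$. Clearly $e\,w(\Theta_\ell)=e'v(\Theta_\ell)$.

Let $\Omega$ be a rational top form on $M$ with divisor $-6\,\Theta_\ell$. Its product with an invariant volume form of $G$ is a top form on $R$. This form also has divisor $-6\,\Theta_\ell$, because $R\to M$ is a principal bundle outside codimension 2. We pull it back to $G\times S$ and compute one plus its order along $G\times E$, once from $M$ and once from $R$. The result is
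$$e\bigl(A_M(w)-6\,w(\Theta_\ell)\bigr)=e'\bigl(A_R(v)-6\,v(\Theta_\ell)\bigr),$$
which proves \eqref{descent} with $c=e'/e$.

It follows that $(M,\Delta)$ is log canonical and that $A_M(w)>0$. Since $K_M$ is Cartier, $A_M(w)\ge1$.
\end{proof}

\section{Subvarieties with constant holonomy}\label{sec:hol}

If a sheaf is trivial on a line, its fibres at the points of that line are canonically identified. So a sheaf which is trivial on the three sides of a triangle $\tau$ has a holonomy around $\tau$. The trace of the holonomy is a rational function $h_\tau$ on $M$. Its value at $\E$ depends only on the isomorphism class of $\E_{|\tau}$.

\begin{lemma}\label{poles}
\begin{enumerate}
\item If $\ell$ is a side of $\tau$, the function $h_\tau$ has a pole along every component of $\Theta_\ell$.
\item For a general $\E\in M$ the bundle $\E_{|\Gamma}$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
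(1) Restriction to a line is a smooth morphism of stacks, as $\Ext^2(\E,\E(-1))=0$. The locus in $S_k$ where $\F_\alpha$ is not a vector bundle has codimension 2. Hence, outside codimension 2 in $M$, the sheaves are stable and locally free along $\tau$. On this open set, restriction to the stack of bundles with trivial determinant on $\tau$ is smooth, because
$$\Ext^2(\E,\E(-3))_0=\Hom(\E,\E)_0^*=0 .$$

Write $\tau=\ell\cup\ell'\cup\ell''$, $x=\ell\cap\ell'$ and $y=\ell\cap\ell''$. A bundle on $\tau$ is given by three bundles on lines and three gluing maps. So a general point $\E$ of any component of $\Theta_\ell$ has the following properties:
\begin{itemize}
\item[(a)] $\E_{|\ell}\simeq\cO(1)\oplus\cO(-1)$, and $\E$ is trivial on $\ell'$ and $\ell''$;
\item[(b)] the transport $u\colon\E_y\to\E_x$ along $\ell''\cup\ell'$ does not take $\cO(1)_y$ to $\cO(1)_x$.
\end{itemize}

The versal deformation $\F_t$ of $\cO(1)\oplus\cO(-1)$ is the family of extensions of $\cO(1)$ by $\cO(-1)$, and $H^0(\F_t)=H^0(\cO(1))$ for all $t$. The evaluation map $\operatorname{ev}_x\colon H^0(\F_t)\to(\F_t)_x$ has a determinant vanishing to first order at $t=0$, where its image is $\cO(1)_x$. So the transport $\operatorname{ev}_y\circ\operatorname{ev}_x^{-1}$ along $\ell$ has a simple pole. Its residue has kernel $\cO(1)_x$ and image $\cO(1)_y$. By (b), the composition of this residue with $u$ has nonzero trace.

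(2) Let $\ell_1,\ell_2,\ell_3$ be lines of $\Gamma$ through $p_1$, and $\ell$ a line of $\Gamma$ through $p_2$. Let $\Gamma'$ be the union of these four lines, and let $\E$ be a general point of a component of $\Theta_\ell$. By (b), the fibres of $\cO(1)\subset\E_{|\ell}$ at the points $\ell\cap\ell_i$ are transported to three distinct lines in $\E_{p_1}$. An endomorphism of $\E_{|\Gamma'}$ preserves these lines, so it is a scalar on $\ell_1\cup\ell_2\cup\ell_3$. After subtracting this scalar we have an endomorphism of $\cO(1)\oplus\cO(-1)$ that vanishes at three points, hence is zero. Thus $\E_{|\Gamma'}$ is simple.

By semicontinuity the same holds for a general $\E\in M$. Such a sheaf is trivial on the other lines of $\Gamma$, each of which meets $\Gamma'$. So $\E_{|\Gamma}$ is simple.
\end{proof}

\begin{thm}\label{hol}
Let $n\ge3$, and let $\E$ be a very general point of $M$. Let $Z\subset M$ be an irreducible subvariety through $\E$ on which $h_\tau$ is constant for every triangle $\tau\subset\Gamma$. Then $Z$ is of general type.
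\end{thm}

\begin{proof}
Let $\pi\colon M'\to M$ be a projective resolution on which all the $h_\tau$ become morphisms to $\PP^1$. Write
$$K_{M'}\sim-6\,\pi^*\Theta+\sum a_EE,\qquad\pi^*\Delta=\sum\delta_EE,$$
where $E$ runs over the prime divisors of $M'$ and $a_E$ is the discrepancy. By Theorem \ref{lc}, the $a_E$ are nonnegative integers and $\delta_E\le a_E+1$. Since $\Delta\sim_{\mathbb Q}\frac{25}2\,\Theta$, we have
\begin{equation}\label{K}
K_{M'}\sim_{\mathbb Q}\tfrac14\,\pi^*\Theta+\sum\bigl(a_E-\tfrac12\delta_E\bigr)E .
\end{equation}

If $a_E\ge1$, the coefficient of $E$ in \eqref{K} is nonnegative. Suppose that $E$ is exceptional and $a_E=0$. There are finitely many such valuations over $M$ \cite[Proposition 2.36]{KM}, so each is fixed by the connected group $\operatorname{Aut}(\PP^2)$. If the centre of $E$ were contained in one $\Theta_\ell$, it would be contained in all of them, contrary to Theorem \ref{known}. So $\delta_E=0$. Hence a negative coefficient can occur only on the strict transform of a component of $\Theta_\ell$ with $\ell\subset\Gamma$. By Lemma \ref{poles}, some $h_\tau$ maps such a divisor to $\infty$.

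The functions $h_\tau$ take finite constant values on the strict transform $Z'$ of the closure of $Z$. So $Z'$ is disjoint from the divisors with negative coefficient. Since it contains a very general point, it lies in none of the other divisors that occur in the sum, and $\pi^*\Theta$ is big on it. Therefore $K_{M'}$ is big on $Z'$.

We conclude by a standard argument. The subvarieties of $M'$ are the birational images of the fibres of countably many smooth projective families over smooth bases. A very general point of $M'$ is a regular value of all the evaluation maps. So $Z'$ has a resolution $\tilde Z$ such that the normal sheaf of $\tilde Z\to M'$ is generically generated by global sections. Then $K_{\tilde Z}-K_{M'}|_{\tilde Z}$ is linearly equivalent to an effective divisor, and $K_{\tilde Z}$ is big.
\end{proof}

\section{Moduli spaces of general type}\label{sec:main}

We return to an arbitrary surface and prove the main result.

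\begin{thm}\label{main}
Let $X$ be a smooth projective surface, $H$ an ample divisor and $\Q$ a line bundle on $X$. There are integers $d_0$ and $n_0$ such that the following holds for all $d\ge d_0$ and $n\ge n_0$.
\begin{enumerate}
\item For a general pair $(D,F)$, with $D\in|dH|$ and $F$ a stable rank 2 bundle on $D$ of determinant $\Q_{|D}$, every irreducible component of $\M(D,F,n)$ is of general type.
\item If $n$ is large with respect to $d$, this space is nonempty, of pure dimension
$$4n-\Q^2-3\chi(\cO_X)-3(g-1),$$
where $g$ is the genus of $D$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: the constants.} Put $\gamma=2500$. By Theorem \ref{irr} we can fix a $\mu$-stable rank 2 bundle $\V$ with $\det\V\simeq\Q$ and $H^2(\END_0\V)=0$. Choose $n_0\ge c_2(\V)+3$ such that Theorem \ref{irr} holds for $n\ge n_0$. By the Mehta--Ramanathan theorem \cite[Section 7.2]{HL} there is a smooth curve $C$, in a multiple of $H$, on which $\V$ is stable.

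Fix a point $x\in X\setminus C$, with ideal sheaf $\mm$. Let $\tilde X$ be the blow-up of $x$, with exceptional curve $e$. We keep the names $\V$ and $H$ for the pull-backs to $\tilde X$. Choose $d_0$ such that for $d\ge d_0$ the divisor $dH$ is very ample, has genus at least 2, generates the $\gamma$-jets at $x$, and satisfies
\begin{equation}\label{van}
H^1\bigl(\tilde X,\END\V(-dH+je)\bigr)=0\qquad\text{for }j=\gamma-1,\ \gamma .
\end{equation}
This is possible by Serre vanishing, since the dual of the group in \eqref{van} is the first cohomology group of $\END\V(K_X+dH)\otimes\mm^{j-1}$ on $X$.

\smallskip
\emph{Step 2: proof of (2).} Let $D\in|dH|$ be smooth. Let $\E$ be the kernel of a general surjection of $\V$ onto the structure sheaf of $n-c_2(\V)$ general points. The dual of $\Ext^2(\E,\E(-D))_0$ consists of the sections of $\END_0\V(K_X+D)$ that preserve a given general line in the fibre at each of these points. A nonzero traceless section does not preserve a general line at a general point. So the group vanishes as soon as
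\begin{equation}\label{bound}
n-c_2(\V)\ge h^0\bigl(\END_0\V(K_X+D)\bigr).
\end{equation}
Restriction to the irreducible stack of bundles on $D$ with determinant $\Q_{|D}$ is then smooth at $\E$. Hence the morphism $\rho$ of \eqref{rho} is dominant, and (2) follows from Theorem \ref{irr}.

\smallskip
\emph{Step 3: reduction to one fibre.} In proving (1) we may assume that $\rho$ is dominant, since otherwise its general fibre is empty. The space $\cW$ is irreducible. Let $T$ be a smooth variety whose function field is the algebraic closure of $\C(\cN)$ in $\C(\cW)$. After shrinking $T$, we find a dense open set $\cW'\subset\cW_{\rm red}$ and a smooth surjective morphism $\cW'\to T$ with the following properties. Its fibres are dense open subsets of components of fibres of $\rho$, and they are also dense open subsets of the fibres of a smooth projective family over $T$. Every component of a general fibre of $\rho$ arises in this way. By Theorem \ref{pluri}\,(1), it is enough to find one fibre of $\cW'\to T$ that is of general type.

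\smallskip
\emph{Step 4: degeneration of the surface and the curve.} Let $\cX$ be the blow-up of $X\times\A^1$ at $(x,0)$, with exceptional plane $P$. The fibre of $\cX\to\A^1$ over $0$ is $X_0=\tilde X\cup_eP$. Choose an arrangement $\Gamma\subset P$ as in Definition \ref{Gamma} that does not contain $e$.

The sections of $\cO_\cX(dH-\gamma P)$ are the finite sums $\sum_{i\ge0}t^is_i$, where $s_i\in H^0(X,\cO(dH))$ vanishes to order at least $\gamma-i$ at $x$. They form a free $\C[t]$-module. Let $\Lambda\to\A^1$ be the associated bundle of projective spaces; its fibre over any $t\ne0$ is $|dH|$. Since $dH$ generates the $\gamma$-jets at $x$, these sections restrict onto $H^0(P,\cO(\gamma))$. So there is a point $\lambda_0\in\Lambda$ over $0$ that cuts out $\Gamma$ on $P$. The corresponding section is nonzero on $e$, and it defines a curve
$$D_0=\tilde D\cup\Gamma\subset X_0,\qquad\tilde D\in|dH-\gamma e| .$$
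The curves parametrized by $\Lambda$ form a flat family near $\lambda_0$.

\smallskip
\emph{Step 5: degeneration of the bundles.} Let $\E$ be a very general point of $M=M(n-c_2(\V))$, regarded as a bundle on $P$. It is $\mu$-stable, and it is trivial on $e$ and on each line of $\Gamma$. Gluing $\V$ and $\E$ along $e$, we get a simple bundle $\G_0$ on $X_0$ whose determinant is the pull-back of $\Q$. The exact sequence
$$0\to\END_0\E(-1)\to\END_0\G_0\to\END_0\V\to0$$
shows that $H^2(\END_0\G_0)=0$.

The simple bundles with determinant $\Q$ on the fibres of $\cX\to\A^1$ are parametrized by an algebraic space \cite[Theorem 7.4]{AK}. By the vanishing just proved, this space is smooth over $\A^1$ at $\G_0$. Let $\cM$ be a connected open neighbourhood of $\G_0$, smooth and of finite type over $\A^1$. We take it so small that all its members are stable on $C$, and that those over $t=0$ are $\mu$-stable on $P$ and trivial on $e$. Over $\A^1\setminus0$ it is then an open subset of $M_X(n)\times(\A^1\setminus0)$. On the fibre $\cM_0$ over $0$, restriction to $P$ gives a morphism
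$$b\colon\cM_0\to M .$$

The space $\cM$ is separated. By the valuative criterion and semicontinuity, it suffices to check that a nonzero morphism between two members of the same geometric fibre is an isomorphism. For $t\ne0$ this follows from $\mu$-stability. For $t=0$, the restriction of the morphism to either component of $X_0$ is zero or an isomorphism, again by $\mu$-stability, and the two restrictions agree on $e$.

Let $F_0=\G_{0|D_0}$. The bundle $\V_{|\tilde D}$ is simple by \eqref{van} with $j=\gamma$, and $\E_{|\Gamma}$ is simple by Lemma \ref{poles}. Since $\cO_{D_0}\subset\cO_{\tilde D}\oplus\cO_\Gamma$ and the two curves meet, $F_0$ is simple.

Let $\Sigma\subset\cM_0$ be the fibre over $F_0$ of restriction to $D_0$. We claim that $b_{|\Sigma}$ is unramified at $\G_0$. The tangent space of $\Sigma$ at this point is $H^1(X_0,\END_0\G_0(-D_0))$. Consider the exact sequence
$$0\to\END_0\V(-\tilde D-e)\to\END_0\G_0(-D_0)\to\END_0\E(-\Gamma)\to0 .$$
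By \eqref{van} with $j=\gamma-1$, the tangent space injects into $H^1(P,\END_0\E(-\Gamma))$. This group injects into $H^1(P,\END_0\E)=T_\E M$, because $\E_{|\Gamma}$ is simple. The claim follows.

\smallskip
\emph{Step 6: the limit of the framed moduli spaces.} The space $\Lambda\times_{\A^1}\cM$ is irreducible, and its part over $t\ne0$ dominates $|dH|\times M_X(n)$. So there is a smooth connected curve $B$ with a point $o$ and a morphism
$$B\to\Lambda\times_{\A^1}\cM,\qquad s\mapsto(D_s,\G_s),$$
that sends $o$ to $(\lambda_0,\G_0)$ and sends $B^*=B\setminus o$ into the inverse image of $\cW'$. Put $F_s=\G_{s|D_s}$, so that $F_o=F_0$.

The pull-back of $\cW'\to T$ to $B^*$ is an irreducible subvariety of $M_X(n)\times B^*$ containing the section $s\mapsto\G_s$. We intersect it with the open set $\cM\times_{\A^1}B^*$, and let $\cY$ be the closure of the intersection in $\cM\times_{\A^1}B$. The general fibre of $\cY\to B$ is birational to a fibre of $\cW'\to T$. The fibre over $o$ contains $\G_0$. Let $Y_0$ be one of its components through this point; it is a divisor in $\cY$.

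Every point $(\G,s)\in\cY$ satisfies $\Hom(F_s,\G_{|D_s})\ne0$, since this condition is closed and holds on a dense subset. As $F_0$ is simple, these spaces have dimension exactly one near $(\G_0,o)$. So, \'etale locally on the reduced space $\cY$, they form a line bundle. A generator is an isomorphism at $(\G_0,o)$, hence also at the nearby points. Thus a neighbourhood of $\G_0$ in $Y_0$ is contained in $\Sigma$.

By Step 5, the map $b\colon Y_0\to Z=\overline{b(Y_0)}$ is generically finite. The variety $Z$ passes through $\E$, and its general point restricts to $\E_{|\Gamma}$ on $\Gamma$. By Theorem \ref{hol}, $Z$ is of general type.

Finally, normalize $\cY$ and choose a prime divisor over $Y_0$. A separated algebraic space of finite type is a scheme near each of its points of codimension one \cite[Tag 0ADD]{Stacks}. So we can take an affine neighbourhood of the generic point of this divisor, and complete it to a normal variety projective over $B$. Its fibre over $o$ has a component that is generically finite over $Z$, hence of general type. By Theorem \ref{pluri}\,(2) the general fibre is of general type, and by Step 3 the proof is complete.
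\end{proof}

In particular, for a very general pair $(D,F)$ with $d\geq d_0$, the conclusion holds for all $n\ge n_0$ at once. No positive-dimensional component of any of these spaces is dominated by a rational variety, or covered by rational or elliptic curves.

\section{Examples}

\subsection{Sheaves with trivial determinant on the plane}
Here no degeneration of the surface is needed, and the constants are explicit.

\begin{corol}\label{plane}
Let $d\ge2500$ and $g=(d-1)(d-2)/2$. Let $(D,F)$ be a very general pair consisting of a plane curve of degree $d$ and a rank 2 bundle on it with trivial determinant. For every $n\ge3$ the space $\M(D,F,n)$ is either empty, or smooth of pure dimension $4n-3g$ with all components of general type. It is nonempty for $n\ge3g$.
\end{corol}

\begin{proof}
The space $\cW$ is open in the smooth irreducible variety $|\cO(d)|\times M^s$. So the statements on smoothness and dimension follow from generic smoothness. Step 2 above applies with $\V=\cO^{\oplus2}$, since the kernels used there are stable for $n\ge3$, and \eqref{bound} becomes $n\ge3g$.

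For the rest, replace $\cX$ and $\Lambda$ by trivial families. Let $D_0$ be the union of $\Gamma$ and $d-2500$ further lines. Let $\cM$ be the product of $\A^1$ with the open set of $\mu$-stable bundles in $M$, and let $\G_0=\E$ be very general. Then $F_0=\E_{|D_0}$ is simple by Lemma \ref{poles}, and $b$ is an open immersion. Steps 3 and 6 apply without change.
\end{proof}

\subsection{Curves of small degree}
Some lower bound on $d$ is necessary in Theorem \ref{main}. For a line in $\PP^2$ with the trivial framing one obtains the ADHM varieties \cite{Nak}, which are rational. On a smooth cubic there is only one stable rank 2 bundle with determinant $\cO(-1)$. The corresponding framed moduli spaces are therefore open subsets of the unframed ones, which are unirational.

The number $2500$ comes from the method, and we do not expect it to be optimal.

\begin{rema}
Theorem \ref{main} says nothing about special framings, such as the trivial one, and we have not proved it in rank greater than 2. The rank matters in Theorem \ref{lc}, where we need every semistable sheaf with $c_1=0$ to be trivial on some line. This fails already in rank 3, as $\END_0T_{\PP^2}$ shows.
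\end{rema}

\frenchspacing
\begin{thebibliography}{99}

\bibitem{AK}
{\sc A.~Altman and S.~Kleiman}, {\em Compactifying the Picard scheme}, Adv. Math., 35 (1980), pp.~50--112.

\bibitem{AKL}
{\sc N.~Arbesfeld, M.~Kool, and W.~Lim}, {\em The geometry of Nekrasov's gauge origami theory}. {\tt arXiv:2602.00984}.

\bibitem{BBR}
{\sc C.~Bartocci, U.~Bruzzo, and C.~L.~S. Rava}, {\em Monads for framed sheaves on Hirzebruch surfaces}, Adv. Geom., 15 (2015), pp.~55--76.

\bibitem{Bot}
{\sc F.~Bottacin}, {\em Poisson structures on moduli spaces of framed vector bundles on surfaces}, Math. Nachr., 220 (2000), pp.~33--44.

\bibitem{BM}
{\sc U.~Bruzzo and D.~Markushevich}, {\em Moduli of framed sheaves on projective surfaces}. {\tt arXiv:0906.1436}.

\bibitem{Do}
{\sc S.~K. Donaldson}, {\em Instantons and geometric invariant theory}, Comm. Math. Phys., 93 (1984), pp.~453--460.

\bibitem{Dre}
{\sc J.-M. Dr\'ezet}, {\em Groupe de Picard des vari\'et\'es de modules de faisceaux semi-stables sur $\PP_2(\C)$}, Ann. Inst. Fourier, 38 (1988), pp.~105--168.

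\bibitem{GL}
{\sc D.~Gieseker and J.~Li}, {\em Irreducibility of moduli of rank-2 vector bundles on algebraic surfaces}, J. Differential Geom., 40 (1994), pp.~23--104.

\bibitem{HiL}
{\sc A.~Hirschowitz and Y.~Laszlo}, {\em Fibr\'es g\'en\'eriques sur le plan projectif}, Math. Ann., 297 (1993), pp.~85--102.

\bibitem{HL}
{\sc D.~Huybrechts and M.~Lehn}, {\em The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{KM}
{\sc J.~Koll\'ar and S.~Mori}, {\em Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{LP}
{\sc J.~Le~Potier}, {\em Fibr\'e d\'eterminant et courbes de saut sur les surfaces alg\'ebriques}, in Complex projective geometry, vol.~179 of London Math. Soc. Lecture Note Ser., Cambridge University Press, 1992, pp.~213--240.

\bibitem{Li}
{\sc J.~Li}, {\em Kodaira dimension of moduli space of vector bundles on surfaces}, Invent. Math., 115 (1994), pp.~1--40.

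\bibitem{MTT}
{\sc D.~Markushevich, A.~S. Tikhomirov, and G.~Trautmann}, {\em Bubble tree compactification of moduli spaces of vector bundles on surfaces}, Cent. Eur. J. Math., 10 (2012), pp.~1331--1355.

\bibitem{Mum}
{\sc D.~Mumford}, {\em Stability of projective varieties}, Enseign. Math., 23 (1977), pp.~39--110.

\bibitem{Nak}
{\sc H.~Nakajima}, {\em Lectures on Hilbert schemes of points on surfaces}, vol.~18 of University Lecture Series, American Mathematical Society, 1999.

\bibitem{OG}
{\sc K.~G. O'Grady}, {\em Moduli of vector bundles on projective surfaces: some basic results}, Invent. Math., 123 (1996), pp.~141--207.

\bibitem{Sala}
{\sc F.~Sala}, {\em Symplectic structures on moduli spaces of framed sheaves on surfaces}, Cent. Eur. J. Math., 10 (2012), pp.~1455--1471.

\bibitem{SK}
{\sc M.~Sato and T.~Kimura}, {\em A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J., 65 (1977), pp.~1--155.

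\bibitem{Siu}
{\sc Y.-T. Siu}, {\em Extension of twisted pluricanonical sections with plurisubharmonic weight and invariance of semipositively twisted plurigenera for manifolds not necessarily of general type}, in Complex geometry (G\"ottingen, 2000), Springer, 2002, pp.~223--277.

\bibitem{Stacks}
{\em The Stacks project}. {\tt https://stacks.math.columbia.edu}.

\bibitem{Tak}
{\sc S.~Takayama}, {\em On the invariance and lower semi-continuity of plurigenera of algebraic varieties}, J. Algebraic Geom., 16 (2007), pp.~1--18.

\bibitem{Wal}
{\sc C.~Walter}, {\em Irreducibility of moduli spaces of vector bundles on birationally ruled surfaces}, in Algebraic geometry (Catania, 1993/Barcelona, 1994), vol.~200 of Lecture Notes in Pure and Appl. Math., Dekker, 1998, pp.~201--211.

\end{thebibliography}
\end{document}
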